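\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\let\phi\varphi
\let\epsilon\varepsilon
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Exp}{\mathbf{E}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\close}[1]{\overline{#1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Jac}{Jac}

\title{Reflected Brownian motion with uniform\\
exit distribution in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take a convex polytope in $\R^d$, one of its facets, and a boundary point
outside that facet. We construct a field of oblique reflection for which
Brownian motion started from the point exists, is unique in law, and arrives
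on the facet with the uniform distribution. This extends Kager's theorem on
triangles to all dimensions. The construction also covers curved domains and
non-uniform laws. In the plane the field is unique and explicit. For $d\geq3$
constant reflection angles never work, because the field must blow up at the
starting point. Finally, for $d\geq3$ a vase carries a reflected Brownian
motion that is uniform on all cross-sections exactly when their volume is
proportional to their height.
\end{abstract}

\section{Introduction and overview}

\subsection{Motivation}

Start a Brownian motion from a corner of a triangle, and reflect it at
constant angles on the two adjacent sides, in the sense of Varadhan and
Williams~\cite{VW}. For suitable angles it reaches the third side with the
uniform distribution. Lawler, Schramm and Werner~\cite{LSW} showed this for
the equilateral triangle, where it identifies the hull of the process with
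that of SLE$_6$. Dub\'edat~\cite{Dub} treated isosceles triangles, and found
that the depth of the process is a 3-dimensional Bessel process.
Kager~\cite[Theorem~1]{Kager} proved the result for all triangles: the
reflection angles should equal the angles at the base. All three proofs use a
lattice walk that stays uniform on rows. Conformal maps then give the exit
distribution for constant angles in other planar domains.

It is natural to ask whether the theorem holds in a simplex of higher
dimension. We know of no earlier result on this question. We show that the
literal generalization, with constant angles, is false in every simplex of
dimension $d\geq3$. With variable angles it is true, not only in simplices but
in all convex polytopes. The main difficulty is that the reflection has to
become tangential at the starting point. The process is then swept out along
the boundary, and we must make it forget the direction in which it left in
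order to obtain a unique law.

Several ingredients come from earlier work. The link between reflection fields
and positive harmonic functions is the adjoint relation of Harrison and
Williams~\cite{HW}. For planar stationary densities it was solved by Harrison,
Landau and Shepp~\cite{HLS} and by Burdzy, Chen, Marshall and
Ramanan~\cite{BCMR}, who also suggested approaching higher dimensions through
the density. Theorem~\ref{the:plane} below is an analogue of their formula for
an absorbed process. That edges are not hit when the fluxes match resembles a
theorem of Williams~\cite{Wil}, and our proof uses the familiar encoding of
oblique reflection by an antisymmetric form, as in~\cite{TT}. The idea that a
fast incompressible flow averages solutions along its orbits is taken
from~\cite{BHN,CKRZ}.

\subsection{Notations and overview}

We write $d=m+1\geq2$ and $z=(x,y)\in\R^m\times\R$. Let $Q\subset\R^m$ be the
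closed unit ball or a convex polytope with the origin in its interior. Put
\[
 \|\xi\|:=\min\{\lambda\geq0:\xi\in\lambda Q\},\qquad
 P:=\{(\xi,s):s\geq0,\ \|\xi\|+s\leq1\}.
\]
A \emph{cap} is the interior $D$ of $\Phi(P)$, where $\Phi:P\to\R^d$ is a
bi-Lipschitz map such that
\begin{enumerate}
\item $y\circ\Phi$ lies between two positive multiples of $1-\|\xi\|-s$;
\item $\phi:=\Phi(\cdot,0)$ is smooth on each closed simplex of a
 triangulation of~$Q$ or, if $Q$ is the ball, on $Q\setminus\{0\}$.
\end{enumerate}
We call $w:=\phi(0)$ the \emph{top}, $\phi(Q)$ the \emph{roof} and
$\phi(\partial Q)$ the \emph{rim}. The rest of $\partial D$ is the
\emph{base}~$B$, an open subset of $\{y=0\}$. The top need not be the highest
point. We write $n$ for the inward unit normal and $\sigma$ for surface measure.

Every convex polytope is a cap, with any facet as $\close B$ and any boundary
point outside $\close B$ as~$w$. Indeed, central projection from a point just
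below $B$ maps the union of the other facets homeomorphically onto
$Q:=\close B$, and is projective on each of them. Put the origin at the image
of~$w$ and let $\phi$ be the inverse map. Send the slanted part of
$\partial P$ to $\close B$ by $(\xi,s)\mapsto(\xi,0)$, and extend to $P$ by
coning from interior points.

A compact set $N$ is \emph{thin} if its $\epsilon$-neighbourhood in $\R^d$ has
volume $O(\epsilon^2)$. A \emph{reflection field} consists of a thin subset
$N$ of the roof, containing $w$ and the rim, such that the rest $S$ of the
roof is smooth, together with a smooth vector field $v$ on $S$ with
$v\cdot n=1$. An RBM$_v$ is a continuous process $Z$ in $\close D$, stopped at
the hitting time $\tau$ of $\close B$, which spends zero time in $N$
before~$\tau$ and satisfies
\begin{equation}\label{equ:sde}
 \dif Z_t=\dif W_t+v(Z_t)\,\dif L_t
\end{equation}
on every compact subinterval of $[0,\tau]$ on which it avoids~$N$. Here all
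processes are adapted to a filtration for which $W$ is a Brownian motion, and
on these intervals $L$ is continuous, nondecreasing, and increases only when
$Z\in S$. Nothing else is required at~$N$, so the definition includes the
processes of~\cite{Kager} and semimartingale RBMs in polytopes.

\begin{theorem}\label{the:main}
 Let $D\subset\R^d$ be a cap, for instance a convex polytope. There is a
 reflection field $v$ such that the RBM$_v$ started from $w$ exists, is unique
 in law, and has $\tau<\infty$ almost surely and $Z_\tau$ uniform on~$B$.

 More generally, let $h$ be harmonic near $\close D$, with $h=0$ on $B$,
 $\inf_D h/y>0$ and $\int_B\partial_yh=1$. Then $v$ can be chosen such that the
 same holds with $Z_\tau$ having density $\partial_yh$.
\end{theorem}

The uniform case is $h=y/|B|$. In the plane we follow~\cite{Kager} and write
$v=n+(\cot\theta)\,e$, where $e$ is the unit tangent that points along the roof
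away from~$w$, and $\theta\in(0,\pi)$ is the reflection angle.

\begin{theorem}\label{the:plane}
 Let $d=2$ and $B=(0,1)$. The uniform case of Theorem~\ref{the:main} holds with
 \begin{equation}\label{equ:angle}
  \theta(z)=\begin{cases}
   \arg z&\text{on the arc from $0$ to $w$,}\\
   \pi-\arg(z-1)&\text{on the arc from $w$ to $1$,}
  \end{cases}
 \end{equation}
 and no other reflection angles give a uniform exit distribution.
\end{theorem}

In a triangle the angles~(\ref{equ:angle}) are the two base angles, and we
recover Kager's theorem. Two features of that theorem are special to the plane.

\begin{theorem}\label{the:rigid}
 Let $D$ be a convex polytope of dimension $d\geq3$.
 \begin{enumerate}
 \item[(a)] If some RBM$_v$ started from $w$ exits uniformly on $B$, then there
  is $c>0$ such that for all small $r$
  \begin{equation}\label{equ:lower}
   \sup\{|v(z)|:z\in S,\ r\leq|z-w|\leq4r\}\geq c\,r^{2-d}.
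  \end{equation}
  In particular, $v$ is not constant on the facets. The exponent is optimal:
  the field we construct satisfies the reverse inequality, with another
  constant, along a sequence $r\to0$.
 \item[(b)] If $D$ is a pyramid with apex $w$, no RBM started from $w$ first
  hits two different horizontal cross-sections uniformly.
 \end{enumerate}
\end{theorem}

So for $d\geq3$ the role of the wedge is not played by cones.
Theorem~\ref{the:vase} will show that it is played by domains such as
$\{y>|x|^{d-1}\}$, in which the Bessel process reappears.

Section~\ref{sec:flux} reduces Theorem~\ref{the:main} to a continuity property
at the top, which is automatic in the plane. Section~\ref{sec:mixing} obtains
this property for $d\geq3$. Section~\ref{sec:properties} proves the converse
statements and the intertwining relation, and Section~\ref{sec:laws} describes
the other possible exit distributions. For $d\geq3$ we have no bound on our
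field that is valid at all scales, and we do not claim that the process is a
semimartingale at time zero.

\section{RBM with a prescribed boundary flux}\label{sec:flux}

In this section and the next, $D$ and $h$ are fixed as in
Theorem~\ref{the:main}. We use the same letter for a function on $\close D$ and
for its composition with~$\Phi$.

We rely on two standard facts about smooth oblique reflection. The first
follows from~\cite{LS,DI} by localization. The second follows from It\^o's
formula and the local Schauder theory of oblique and mixed boundary
problems~\cite{GT,Lie}.
\begin{enumerate}
\item[(F1)] From $z\notin N$, equation~(\ref{equ:sde}) has a pathwise unique
 strong solution up to $\tau\wedge\zeta$, where $\zeta$ is the limit of the
 hitting times of the $\epsilon$-neighbourhoods of~$N$. Its laws $\Prob_z$ are
 strong Markov.
\item[(F2)] Let $O\subset\close D$ be relatively open, and let $T$ be the
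 minimum of $\tau$ and the exit time from~$O$. Let $f$ be bounded, Borel, and
 smooth on $B\cap O$, let $g$ be bounded and smooth, and let $\lambda>0$. Then
 \[
  \Exp_z[f(Z_T);T<\zeta]\qquad\text{and}\qquad
  \Exp_z\int_0^{T\wedge\zeta}e^{-\lambda t}g(Z_t)\,\dif t
 \]
 are smooth functions $u$ on $O\setminus N$ with $v\cdot\nabla u=0$ on
 $S\cap O$. They solve $\Delta u=0$ and $\lambda u-\frac12\Delta u=g$,
 respectively.
\end{enumerate}
Accordingly, we call $u$ \emph{regular} in $O$ if it is smooth on
$O\setminus N$, both $u$ and $\Delta u$ are bounded, and $v\cdot\nabla u=0$ on
$S\cap O$.

\subsection{Choice of the reflection field}

We want $2h$ to be the expected occupation density of the process. The
tangential part of the reflection must then carry a unit mass from $w$ and
release it along the roof at the rate $-\partial_nh$. Set
$q:=-(\partial_nh)\Jac\phi$ on~$Q$ and $q:=0$ elsewhere, where $\Jac\phi$ is the
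area element. Then $q$ is bounded, and $\int q=1$ by the divergence theorem.

To a vector field $j$ on $Q$ we associate
\begin{equation}\label{equ:field}
 J:=\frac{(\mathrm D\phi)\,j}{\Jac\phi},\qquad v:=n+\frac Jh .
\end{equation}
Thus $J$ is tangent to the roof, and
$\int_SF\,J\cdot\nabla G\,\dif\sigma=\int_QF\,j\cdot\nabla_\xi G\,\dif\xi$.
We call $j$ a \emph{flux} if the following hold.
\begin{enumerate}
\item[(J1)] Both $\phi$ and $j$ are smooth outside $\phi^{-1}(N)$ for a thin
 set $N$ as above. For each $\delta>0$ we have
 $|j|\leq C_\delta(1-\|\xi\|)$ on $\{|\xi|\geq\delta\}$.
\item[(J2)] $\int_Q j\cdot\nabla f=\int_Q qf-f(0)$ for every Lipschitz $f$
 that is constant near~$0$.
\item[(J3)] The radial component of $j$ is bounded by $C|\xi|^{1-m}$.
\end{enumerate}
Condition (J2) implies $\Div_SJ=\partial_nh$ on~$S$.

\begin{lemma}\label{lem:radial}
 The field
 $j_0(\xi):=\xi\int_1^\infty q(\lambda\xi)\lambda^{m-1}\dif\lambda$ is a flux.
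\end{lemma}

\begin{proof}
 We have $|j_0|\leq C|\xi|(\|\xi\|^{-m}-1)$, which gives the bounds in (J1)
 and (J3). Replacing $\xi$ by $\xi/\lambda$ gives (J2):
 \[
  \int j_0\cdot\nabla f
  =\int q(\xi)\int_1^\infty\frac{\xi\cdot\nabla f(\xi/\lambda)}{\lambda^2}
   \,\dif\lambda\,\dif\xi=\int q\,(f-f(0)).
 \]
 If $Q$ is the ball, $j_0$ is smooth in its punctured interior. Otherwise,
 remove the hyperplanes spanned by the $(m-1)$-faces of the triangulation, and
 for each $(m-2)$-face remove a hyperplane through that face and the origin.
 For the remaining $\xi\neq0$, the ray $\{\lambda\xi:\lambda\geq1\}$ crosses
 the $(m-1)$-faces transversally and in their interiors, so $j_0$ is smooth
 at~$\xi$. The image under $\phi$ of the removed set is a finite union of
 Lipschitz images of compact subsets of $\R^{d-2}$, and hence thin.
\end{proof}

For example, in a pyramid of height $H$ with apex $w$ we can take
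$Q=\close B$ and $\Phi(\xi,s)=(\xi,0)+(1-\|\xi\|-s)w$. For $h=y/|B|$ the flux
$j_0$ then gives
\[
 v=n-n_y\,\frac{(1-y/H)^{-m}-1}{my}\,(z-w).
\]

\subsection{Green's identity across the edges}

Fix a flux $j$, and let $v$ be given by~(\ref{equ:field}). Regular functions
are not required to satisfy anything on~$N$. Nevertheless, the set
$N\setminus\{w\}$ does not contribute to Green's identity.

\begin{lemma}\label{lem:green}
 Let $u$ be regular in $O$. Then $h|\nabla u|^2$ is integrable on compact
 subsets of $O\setminus\{w\}$. If $U=u$ or $U=(u-l)_+^2$ with $l\in\R$, and
 $\chi$ is Lipschitz with compact support in $O\setminus\{w\}$, then
 \begin{equation}\label{equ:green}
  \int_D(h\nabla U-U\nabla h)\cdot\nabla\chi+\int_SU\,J\cdot\nabla\chi
  =-\int_D\chi h\,\Delta U+\int_B\chi U\,\partial_yh .
 \end{equation}
\end{lemma}

\begin{proof}
 On $S$ we have $h\,\partial_nU=-J\cdot\nabla U$, and so
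 $U\partial_nh-h\,\partial_nU=\Div_S(UJ)$. If $\chi$ vanishes near $N$,
 then~(\ref{equ:green}) follows from Green's formula and an integration by
 parts on~$S$. This argument also applies to $U=u^2$.

 To remove the restriction on $\chi$, we first show that
 \begin{equation}\label{equ:trace}
  \Big|\int_SF\,J\cdot\nabla G\Big|\leq C\int_D(h|\nabla F|+|F|)\,|\nabla G|
 \end{equation}
 for Lipschitz $F$ and $G$, provided $F$ vanishes on a fixed neighbourhood
 $\{|\xi|\leq s_0,\ s\leq s_0\}$ of the top, with $s_0\leq1/2$. Working in $P$,
 set
 \[
  \tilde\jmath:=\Big(1-\frac{s}{s_0(1-\|\xi\|)}\Big)_+j(\xi),\qquad
  \mathcal V:=(-\tilde\jmath\,\partial_sG,\ \tilde\jmath\cdot\nabla_\xi G).
 \]
 By (J1) and (J2), on the support of $F$ we have $|\tilde\jmath|\leq Ch$, and
 $\partial_s\tilde\jmath$ and $\Div_\xi\tilde\jmath$ are bounded. For smooth
 $G$ the second derivatives cancel in the divergence of~$\mathcal V$, leaving
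 $\Div\mathcal V=\partial_s\tilde\jmath\cdot\nabla_\xi G
 -(\Div_\xi\tilde\jmath)\,\partial_sG$. Since
 \[
  \int_QF\,j\cdot\nabla_\xi G=-\int_P(\nabla F\cdot\mathcal V+F\Div\mathcal V),
 \]
 we obtain~(\ref{equ:trace}). It extends to Lipschitz $G$ by mollification.
 If $G$ vanishes near~$N$, it is enough that $F$ be locally Lipschitz off~$N$.

 Let $\alpha_\epsilon$ be the function
 $\log(\dist(\cdot,N)/\epsilon^2)/\log(1/\epsilon)$, truncated to take values in
 $[0,1]$. Since $N$ is thin, $\|\nabla\alpha_\epsilon\|_{L^2}\to0$ as
 $\epsilon\to0$. Put $I_\epsilon:=\int h\chi^2\alpha_\epsilon^2|\nabla u|^2$
 and apply~(\ref{equ:green}) to $u^2$ with the test function
 $\chi^2\alpha_\epsilon^2$. Estimate
 $\int_Su^2\chi^2J\cdot\nabla\alpha_\epsilon^2$ by~(\ref{equ:trace}).
 The Cauchy--Schwarz inequality then gives
 $I_\epsilon\leq C(1+I_\epsilon^{1/2})$, and the integrability follows from
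 Fatou's lemma. Finally, apply~(\ref{equ:green}) to $U$ with the test function
 $\chi\alpha_\epsilon$. By~(\ref{equ:trace}) and the integrability, the terms
 containing $\nabla\alpha_\epsilon$ are $O(\|\nabla\alpha_\epsilon\|_{L^2})$.
 The other terms converge by dominated convergence.
\end{proof}

\subsection{Behaviour near the top}\label{ssec:top}

Near $w$ we use the coordinates $(\xi,s)$ for gradients and integrals, but
$\Delta$ remains the Laplacian of~$D$. Put $\rho:=|(\xi,s)|$. A \emph{shell} is
a set $\Omega(r,r'):=\{r<\rho<r',\ s\geq0\}$, with $r'$ so small that it stays
a fixed distance away from the base. On a shell, (\ref{equ:green}) reads
\begin{equation}\label{equ:weak}
 \int(a\nabla U-Ub)\cdot\nabla\chi+\int_{s=0}U\,j\cdot\nabla_\xi\chi
 =-\int\chi\,\omega\,\Delta U .
\end{equation}
Here $\omega=h|\det\mathrm D\Phi|$ and the vector field $b$ are bounded, and
the matrix $a=\omega(\mathrm D\Phi)^{-1}(\mathrm D\Phi)^{-\top}$ is bounded and
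uniformly elliptic.

Say that a function is \emph{radial on the roof} if its restriction to $s=0$
depends only on~$|\xi|$. Such test functions see only the radial component
of~$j$. Let $u$ be regular on a shell with $|u|,|\Delta u|\leq1$, and let
$f=(\pm u-l)_+$ with $|l|\leq2$. Let $\eta\geq0$ be Lipschitz, compactly
supported in the shell, and radial on the roof. Taking $U=f^2$ and
$\chi=\eta^2$ in~(\ref{equ:weak}) gives
\begin{equation}\label{equ:cacc}
 \int\eta^2|\nabla f|^2\leq C\int\big(f^2|\nabla\eta|^2+f\eta^2\big)
 +C\int_{s=0}|\xi|^{1-m}f^2\,\eta\,|\nabla_\xi\eta| .
\end{equation}
The constant depends on $j$ only through the constant in (J3). A cutoff on
$\Omega(r,2r)$ contributes $O(1)$ to the right side as $r\to0$. Hence
\emph{a function that is regular near $w$ has $|\nabla u|^2$ integrable
near~$w$.}

We call the flux \emph{mixing} if every function $u$ that is regular in a
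neighbourhood of $w$ has a limit at~$w$. We denote this limit by $u(w)$.

\begin{lemma}\label{lem:limit}
 Let $u$ be regular near $w$. If its oscillation tends to zero along a sequence
 of shells shrinking to $w$, then $u$ has a limit at~$w$.
\end{lemma}

\begin{proof}
 We may assume that $|u|,|\Delta u|\leq1$. After passing to a subsequence, the
 shells are disjoint, and $|u-c|\leq\epsilon_i\downarrow0$ on the $i$th shell
 for some~$c$. Let $\Omega_i$ consist of the $i$th and $(i+1)$st shells and the
 region between them. For $l\geq c+\epsilon_i$ the function $f=(u-l)_+$ vanishes
 on both shells, so~(\ref{equ:cacc}) gives
 $\int_{\Omega_i}|\nabla f|^2\leq C\int_{\Omega_i}f$.

 We conclude by Stampacchia's argument. Put $F(l):=\int_{\Omega_i}f$, so that
 $-F'(l)$ is the volume of $\{u>l\}\cap\Omega_i$. Sobolev's inequality gives
 $F\leq C(-F')^{1+2/d}$. Hence $F$ vanishes at
 $l=c+\epsilon_i+C|\Omega_i|^{2/d}$. The same argument applies to~$-u$.
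\end{proof}

\subsection{Identification of the exit distribution}

\begin{proposition}\label{pro:exit}
 If $j$ is a mixing flux, then the RBM$_v$ started from $w$ exists and is unique
 in law. It avoids $N$ at positive times, $\tau$ is finite, and $Z_\tau$ has
 density $\partial_yh$.
\end{proposition}

\begin{proof}
 Let $u$ be regular in $\close D$. Apply~(\ref{equ:green}) to $u-u(w)$, with a
 function $\chi$ of $\rho$ that rises linearly from $0$ to $1$ across
 $\Omega(r,2r)$. As $r\to0$, the first integral tends to zero because
 $|\nabla u|^2$ is integrable near $w$ and $\|\nabla\chi\|_{L^2}$ is bounded.
 By (J3), the second is at most $C\sup_{\Omega(r,2r)}|u-u(w)|$. Therefore
 \begin{equation}\label{equ:top}
  u(w)=\int_Bu\,\partial_yh-\int_Dh\,\Delta u .
 \end{equation}

 Take $u(z)=1-\Prob_z[\tau<\zeta]$, which is harmonic and vanishes on~$B$. Then
 $u(w)=0$. For $l>0$ the function $f=(u-l)_+$ vanishes near $w$ and on $B$,
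 so~(\ref{equ:green}) with $U=f^2$ and the same $\chi$ gives
 $\int h|\nabla f|^2=0$. Hence $u=0$: from every $z\notin N$, the process
 reaches $B$ in finite time without approaching~$N$.

 Let $T_r$ be the exit time from $\{\rho<r\}$. For bounded Borel $f$, the limit
 \[
  \nu_r(f):=\lim_{z\to w}\Exp_zf(Z_{T_r})
 \]
 exists by (F2) and mixing. By Nikodym's convergence theorem $\nu_r$ is a
 probability measure, and $\nu_r(N)=0$. If $r'<r$, the strong Markov property
 shows that $Z_{T_r}$ has law $\nu_r$ under $\Prob_{\nu_{r'}}$.

 \emph{Uniqueness.} Let $Z$ be any RBM$_v$ started from~$w$. By Fubini's
 theorem there are arbitrarily small fixed times $t$ with
 $\Prob[Z_t\in N,\ t<\tau]=0$. After such a time, $Z$ has conditional law
 $\Prob_{Z_t}$ by (F1). Letting $t\to0$ shows that $Z_{T_r}$ has law~$\nu_r$, so
 $(Z_{T_r+t})_{t\geq0}$ has law $\Prob_{\nu_r}$. Since $T_r\to0$ as $r\to0$,
 this determines the law of~$Z$.

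 \emph{Existence.} Choose a smooth $g$ with values in $[0,1]$, equal to $1$ on
 $\{\rho\leq r\}$ and supported within distance $Cr$ of~$w$. The function
 $u(z)=\Exp_z\int_0^\tau e^{-t}g(Z_t)\dif t$ satisfies $-\Delta u\leq2g$,
 so~(\ref{equ:top}) gives $u(w)\leq Cr^d$. Also
 $u(z)\geq\Exp_z[1-e^{-T_r}]$. Using the strong Markov property at $T_{r'}$ and
 letting $z\to w$, we get
 \begin{equation}\label{equ:time}
  \Exp_{\nu_{r'}}[1-e^{-T_r}]\leq Cr^d\qquad(r'<r).
 \end{equation}

 Fix $r_i\downarrow0$. Kolmogorov's theorem provides solutions $(Z^i,W^i)$ with
 initial laws $\nu_{r_i}$, such that the $i$th is obtained by restarting the
 $(i+1)$st at~$T_{r_i}$. Let $t_i$ be the total duration of the pieces that
 precede~$Z^i$. By~(\ref{equ:time}), $t_i\downarrow0$ almost surely. Thus
 $Z_0:=w$ and $Z_{t_i+t}:=Z^i_t$ define a continuous process that avoids $N$ at
 positive times. For $k>i$, $W^i$ is the increment process of the Brownian
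 motion $W^k$ after a time at most~$t_i$. So $W^i$ converges in probability,
 locally uniformly, to a process $W$ with $W_{t_i+t}-W_{t_i}=W^i_t$.
 Independence of the future increments from the past survives in the limit.
 Hence $W$ is a Brownian motion for the filtration of $(Z,W)$, and $Z$ is an
 RBM$_v$.

 Finally, let $f$ be smooth and $u(z)=\Exp_zf(Z_\tau)$. Since
 $u(z)=\Exp_zu(Z_{T_r})$, formula~(\ref{equ:top}) gives
 $\Exp f(Z_\tau)=\nu_r(u)=u(w)=\int_Bf\,\partial_yh$.
\end{proof}

\subsection{The planar case}\label{ssec:plane}

For $d=2$ every flux is mixing, by the argument of Courant and Lebesgue. Let
$u$ be regular near $w$, and let $o(r)$ be its oscillation on the half-circle
$\rho=r$. Then $\int_0o(r)^2\,\dif r/r\leq\pi\int|\nabla u|^2<\infty$, so
$o(r)\to0$ along a sequence. A thin set in the plane is finite, so $u$ is
continuous on a punctured neighbourhood of~$w$. We can therefore thicken these
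half-circles to shells and apply Lemma~\ref{lem:limit}. With
Lemma~\ref{lem:radial} and Proposition~\ref{pro:exit}, this proves
Theorem~\ref{the:main} for $d=2$.

Now let $B=(0,1)$, $h=y$ and $j=j_0$. On the arc from $0$ to $w$, the quantity
$J(z)\cdot e$ is the integral of $-n_y\,\dif\sigma=\dif x$ from $0$ to~$z$.
Hence $\cot\theta=x/y$. On the other arc we find $\cot\theta=(1-x)/y$. This
is~(\ref{equ:angle}). Uniqueness of the angles is proved in
Section~\ref{ssec:occupation}.

\section{RBM in higher dimensions}\label{sec:mixing}

We now assume $d\geq3$. By Proposition~\ref{pro:exit} it remains to find a
mixing flux. We obtain one from an arbitrary flux by stirring the roof rapidly
on a sequence of annuli around the top.

\subsection{Discussion of the construction}\label{ssec:swirls}

Let $A_1,\dots,A_p$ be a basis of the antisymmetric $m\times m$ matrices. A
\emph{swirl} is a field $\sum_ig_i(|\xi|)A_i\xi$ with smooth $g_i$, supported in
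a small annulus around the origin. Swirls are divergence free and tangent to
spheres. So if we add to a flux a sequence of swirls with disjoint supports
shrinking to~$0$, we get another flux, with the same constant in (J3).

\begin{lemma}\label{lem:mixing}
 Let $j$ be a flux and $\epsilon\in(0,1]$. There are arbitrarily small radii
 $R_0<R_1$ and a swirl $j_*$ supported in $R_0<|\xi|<R_1$ with the following
 property. Every $u$ that is regular in $\Omega(R_0,R_1)$ for the flux $j+j_*$,
 with $|u|,|\Delta u|\leq1$, has oscillation at most $\epsilon$ on some shell
 inside $\Omega(R_0,R_1)$.
\end{lemma}

We prove the lemma in the next subsection. Apply it with $\epsilon=1/i$ for
$i=1,2,\dots$, taking the outer radius of the $(i+1)$st annulus less than
$2^{-i}$ times the inner radius of the $i$th. Add all the resulting swirls
to~$j$. Regularity in a shell depends only on the flux in the corresponding
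annulus. So the new flux is mixing, by Lemma~\ref{lem:limit}. Starting from
$j=j_0$, this completes the proof of Theorem~\ref{the:main}.

In the gaps between the annuli the flux is still $j_0$, and there
$|v|\leq C|z-w|^{2-d}$. This proves the last sentence of
Theorem~\ref{the:rigid}(a).

\subsection{Identification of the limit under fast stirring}

\begin{proof}[Proof of Lemma~\ref{lem:mixing}]
 Let $\beta_1,\dots,\beta_p$ be smooth $1$-periodic functions with disjoint
 supports and $\int_0^1\beta_i^2=1$. Let $\vartheta$ be smooth, supported in
 $(R_0,R_1)$ and equal to $1$ on $[2R_0,R_1/2]$. Consider the swirls
 \[
  j_k(\xi):=k^2\vartheta(|\xi|)\sum_i\beta_i(k|\xi|)\,A_i\xi,\qquad k\geq1 .
 \]
 Suppose that each $j_k$ fails, and let $u_k$ be a counterexample for $j+j_k$.
 We derive a contradiction when $R_1$ is small and $R_1/R_0$ is large.

 The constant in~(\ref{equ:cacc}) does not depend on~$k$. So along a
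 subsequence, on compact subsets of $\Omega(2R_0,R_1/2)$, the $u_k$ converge to
 a function $u$ weakly in $H^1$ and strongly in~$L^2$. Their traces on $s=0$
 also converge strongly in~$L^2$.

 \medskip\noindent\emph{Step 1: the limit is radial on the roof.}
 Let $\psi$ be smooth with compact support in $\Omega(2R_0,R_1/2)$.
 Use~(\ref{equ:weak}) for $u_k$ with $\chi=\beta_i(k\rho)\psi$. The term
 containing $j_k$ equals
 \[
  k^2\int_{s=0}u_k\,\beta_i(k|\xi|)^2\,A_i\xi\cdot\nabla_\xi\psi ,
 \]
 and all other terms are $O(k)$. Since $\beta_i(k|\xi|)^2\to1$ weakly, we get
 $\int_{s=0}u\,A_i\xi\cdot\nabla_\xi\psi=0$ for all $i$ and~$\psi$. So the trace
 of $u$ is invariant under rotations. As $m\geq2$, it has the form
 $\gamma(|\xi|)$.

 \medskip\noindent\emph{Step 2: $\gamma$ is nearly constant.}
 In this step and the next, constants do not depend on $R_0$, $R_1$ or the
 sequence $(u_k)$. By (J2), the total flux of $j$ through the sphere $|\xi|=r$
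 is $\Theta(r):=1-\int_{|\xi|<r}q$ for almost every~$r$.

 Fix $\ell\in[8R_0,R_1/16]$, divide all lengths by~$\ell$, and put
 $K:=\ell^{1-m}$. We work in the rescaled shell $\Omega(1/4,8)$. There
 $|\Theta'|\leq C/K$, and $1/2\leq\Theta\leq2$ if $R_1$ is small. Let $\chi$ and
 $\eta\geq0$ be test functions that are radial on the roof, with traces
 $\chi_0(|\xi|)$ and $\eta_0(|\xi|)$, and let $|c|\leq1$. Passing to the limit
 in (\ref{equ:weak}) and~(\ref{equ:cacc}) gives
 \begin{align}
  K\Big|\int\gamma\Theta\chi_0'\,\dif r\Big|
   &\leq C\int\big((|\nabla u|+1)|\nabla\chi|+|\chi|\big),\label{equ:lim1}\\
  \int\eta^2|\nabla u|^2
   &\leq C\int\big((u-c)^2|\nabla\eta|^2+\eta^2\big)
    +CK\int(\gamma-c)^2\eta_0|\eta_0'|\,\dif r .\label{equ:lim2}
 \end{align}
 For $r_1\in[1,2]$ and $\delta\leq1/2$ define
 \[
  I_\delta:=(r_1-\delta,r_1+\delta),\quad
  \Sigma_\delta:=\{|\xi|\in I_\delta,\ 0\leq s<\delta\},\quad
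  E(\delta):=\int_{\Sigma_\delta}|\nabla u|^2 .
 \]
 By~(\ref{equ:lim2}), $E(1/2)\leq CK$.

 Let $\chi_0$ vanish outside $I_\delta$, and on $I_\delta$ let $\chi_0'$ be
 $\gamma\Theta$ minus its mean. Take $\chi=\chi_0(|\xi|)(1-s/\delta)_+$. Then
 $\|\chi\|_{H^1}\leq C\delta^{1/2}\|\chi_0'\|_{L^2}$ and
 $|\Sigma_\delta|\leq C\delta^2$, so~(\ref{equ:lim1}) gives
 $K\|\chi_0'\|_{L^2}\leq C\delta^{1/2}(E(\delta)^{1/2}+\delta)$. Moreover,
 $\Theta$ varies by at most $C\delta/K$ on~$I_\delta$. If $c$ is the mean of
 $\gamma$ on $I_\delta$, it follows that
 \begin{equation}\label{equ:mean}
  \frac1\delta\int_{I_\delta}(\gamma-c)^2\leq\frac C{K^2}
  \big(E(\delta)+\delta^2\big).
 \end{equation}

 In each half-plane $\{\xi/|\xi|=\text{const}\}$, the set
 $\Sigma_\delta\setminus\Sigma_{\delta/2}$ is a connected polygon of fixed shape
 and size~$\delta$. The trace of $u$ on $s=0$ is the same function $\gamma$ in
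 all these half-planes. Apply the planar Poincar\'e inequality with a boundary
 term and integrate over the directions:
 \[
  \frac1{\delta^2}\int_{\Sigma_\delta\setminus\Sigma_{\delta/2}}(u-c)^2
  \leq C\big(E(\delta)-E(\delta/2)\big)
  +\frac C\delta\int_{I_\delta}(\gamma-c)^2 .
 \]
 Now use~(\ref{equ:lim2}) with a cutoff $\eta(|\xi|,s)$ that equals $1$ on
 $\Sigma_{\delta/2}$ and $0$ outside $\Sigma_\delta$. The last two displays give
 \[
  E(\delta/2)\leq C_1\big(E(\delta)-E(\delta/2)\big)
  +\frac{C_1}KE(\delta)+C_1\delta^2 .
 \]
 Take $R_1$ so small that $K\geq2C_1$. Widman's hole-filling
 trick~\cite{Gia} yields
 \[
  E(\delta/2)\leq\frac{C_1+1/2}{C_1+1}\,E(\delta)+\delta^2 ,
 \]
 and by iteration $E(\delta)\leq CK\delta^{2\mu}$ for a constant $\mu\in(0,1)$.
 So the left side of~(\ref{equ:mean}) is at most $C\delta^{2\mu}/K$. By
 Campanato's criterion~\cite{Gia}, $\gamma$ is H\"older continuous on $[1,2]$,
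 with oscillation at most $CK^{-1/2}\leq C\ell^{1/2}$.

 We return to the original scale and sum over a geometric sequence of values
 of~$\ell$. This gives a number $\bar\gamma\in[-1,1]$ with
 \[
  |\gamma-\bar\gamma|\leq\delta_0:=CR_1^{1/2}\qquad\text{on }[8R_0,R_1/8].
 \]

 \medskip\noindent\emph{Step 3: $u$ is nearly constant on a middle shell.}
 Put $\ell_*:=\sqrt{R_0R_1}$ and $\Omega_i:=\Omega(2^{-i}\ell_*,2^i\ell_*)$.
 Let $M_i$ be the essential supremum of $(u-\bar\gamma-\delta_0)_+$
 on~$\Omega_i$, and suppose that $\Omega_{i+1}\subset\Omega(8R_0,R_1/8)$. The
 function $M_{i+1}+\bar\gamma+\delta_0-u$ is nonnegative on $\Omega_{i+1}$ and
 at least $M_{i+1}$ on its flat boundary. By~(\ref{equ:weak}), both $ub$ and
 $\Div(a\nabla u-ub)$ are bounded in $\{s>0\}$. Apply the weak Harnack
 inequality at the flat boundary, and then along a chain of boundedly many
 balls~\cite[Theorems 8.26 and 8.18]{GT}. It shows that this function is at
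 least $c_1M_{i+1}-CR_1$ on~$\Omega_i$, with a constant $c_1\in(0,1)$. Thus
 \[
  M_i\leq(1-c_1)M_{i+1}+CR_1 .
 \]
 The same holds for $-u$. Since $M_i\leq2$, we can fix $R_1$ small and $R_1/R_0$
 large, independently of $(u_k)$, so that $|u-\bar\gamma|\leq\epsilon/4$
 on~$\Omega_1$.

 \medskip\noindent\emph{Step 4: return to $u_k$.}
 Constants may now depend on $R_0$, $R_1$ and $\epsilon$, but not on~$k$. Let
 $f=(u_k-l)_+$, and let $\eta$ be a cutoff function of $\rho$ with values in
 $[0,1]$. Using $\int_{s=0}f^2\eta\leq\int|\partial_s(f^2\eta)|$, we can absorb
 the boundary term in~(\ref{equ:cacc}). This gives
 \[
  \int|\nabla(\eta f)|^2\leq C\big(1+\|\nabla\eta\|_\infty^2\big)\,
  |\{\eta f>0\}| .
 \]
 We perform De Giorgi's iteration. Take levels
 $l_i=\bar\gamma+\epsilon/2-2^{-i}\epsilon/8$ for $i\geq0$. Take shells
 decreasing from $\Omega_1$ to $\Omega_*:=\Omega(2\ell_*/3,3\ell_*/2)$, with gaps
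 of order~$2^{-i}$. Let $V_i$ be the volume of $\{u_k>l_i\}$ in the $i$th of
 these shells. Sobolev's inequality gives
 \[
  V_{i+1}\leq(C\,16^iV_i)^{d/(d-2)} .
 \]
 Hence $V_i\to0$ if $V_0$ is below a threshold that does not depend on~$k$. By
 Step~3 and the $L^2$ convergence, this is the case for large $k$ in our
 subsequence. So $u_k\leq\bar\gamma+\epsilon/2$ on~$\Omega_*$, and likewise
 $u_k\geq\bar\gamma-\epsilon/2$. This contradicts the choice of~$u_k$.
\end{proof}

\section{Properties of the RBMs}\label{sec:properties}

We now reverse the question and ask what a uniform exit distribution implies
about the process. In this section $v$ is an arbitrary reflection field, and
we do not assume that the RBM$_v$ is unique or Markov.

\subsection{Occupation measures}\label{ssec:occupation}

It\^o's formula holds for any RBM$_v$ and any smooth $f$ that is locally
constant near~$N$. To see this, split the time axis at the successive
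crossings between two small neighbourhoods of~$N$. Also, the process spends
zero time on~$S$, by the occupation formula for its distance to~$S$.

\begin{lemma}\label{lem:occupation}
 Let $Z$ be an RBM$_v$ started from $w$, with $\tau<\infty$ almost surely. Its
 expected occupation measure has a harmonic density $G$ that vanishes on~$B$,
 and on $B$ the law of $Z_\tau$ has density $\frac12\partial_yG$.

 If $Z_\tau$ is uniform on $B$, then $G=2y/|B|$, and the measure
 $\nu:=\Exp\int\delta_{Z_t}\dif L_t$ equals $y\sigma/|B|$ on~$S$. For smooth $f$
 that are locally constant near $N$ we then have
 \begin{equation}\label{equ:ito}
  \int_B\big(f-f(w)\big)=\int_Dy\,\Delta f+\int_Sy\,v\cdot\nabla f .
 \end{equation}
\end{lemma}

\begin{proof}
 From a compact subset of $D\cup B$, Brownian motion reaches $B$ within unit
 time and before the roof with a probability that is bounded below. So the
 occupation measure is finite on such sets. If $f$ is smooth and vanishes near
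 the roof, then $\Exp f(Z_\tau)=\frac12\int\Delta f\,\dif G$. By Weyl's lemma,
 $G$ is harmonic in~$D$. Testing with $f(x,y)-f(x,-y)$ near a point of $B$ shows
 that the odd extension of $G$ is harmonic across~$B$. Green's formula now
 identifies the exit density.

 In the uniform case, $G-2y/|B|$ is harmonic with zero Cauchy data on $B$, so it
 vanishes. Next take $f$ supported near a point of $S$, with $f=0$ and
 $\partial_nf\geq0$ on~$S$. The formulas of It\^o and Green give
 \[
  \int\partial_nf\,\dif\nu=-\frac12\int_DG\,\Delta f
  =\frac12\int_SG\,\partial_nf\,\dif\sigma .
 \]
 This identifies $\nu$, and (\ref{equ:ito}) is the expectation of It\^o's
 formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:plane}]
 After Section~\ref{ssec:plane}, only uniqueness remains. Suppose that $v$ and
 $v'$ both give uniform exits, and replace their finite singular sets by the
 union. By~(\ref{equ:ito}), $\int_Sy\,(v-v')\cdot\nabla f=0$. The field $v-v'$
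 is tangential. Since the roof is an arc, the tangential derivative of $f$ can
 be any smooth function with compact support in~$S$. Hence $v=v'$.
\end{proof}

\subsection{Failure of constant angles for $d\geq3$}

\begin{proof}[Proof of Theorem~\ref{the:rigid}]
 (a) Fix a small $r$, and suppose that the supremum $K$ in~(\ref{equ:lower}) is
 finite. Let $A:=\{3r/2<|z-w|<7r/2\}$. We claim that $Z$ is in $N\cap A$ at only
 finitely many times.

 For small $\delta$, let $\mathcal N_\delta$ count the excursions from $N$ that
 contain a point of $\close A$ at distance $\delta$ from~$N$. Since $N$ contains
 all faces of codimension two, the ball of radius $c_0\delta$ about such a point
 misses $N$ and meets at most one facet, for a constant $c_0\in(0,1)$. In this
 ball, $L$ is given by Skorokhod's one-dimensional formula. So the displacement
 of $Z$ is at most $1+K$ times the maximal displacement of~$W$. From its first
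 such point on, each counted excursion therefore spends a conditional expected
 time at least $c(K)\delta^2$ within distance $2\delta$ of~$N$.

 The total expected time spent there is $O(\delta^2)$, because $G$ is bounded
 and $N$ is thin. Hence $\Exp\mathcal N_\delta$ is bounded as $\delta\to0$. By
 Fatou's lemma, only finitely many excursions begin or end in~$A$. The set of
 times in $N$ is closed and null, so each of its points is an endpoint of an
 excursion or a limit of such endpoints. The claim follows.

 Take a smooth $f$ with $f=0$ for $|z-w|\leq2r$ and $f=1$ for $|z-w|\geq3r$,
 such that $|\nabla f|\leq C/r$ and $|\Delta f|\leq C/r^2$. The integral
 $\int v\cdot\nabla f\,\dif L$ converges absolutely, by the formula for~$\nu$.
 The two sides of It\^o's formula thus differ by a continuous process, which is
 locally constant off a finite set of times. So~(\ref{equ:ito}) holds for~$f$.
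 It gives $|B|\leq C(1+K)r^{d-2}$, which implies~(\ref{equ:lower}). Optimality
 was shown in Section~\ref{ssec:swirls}.

 (b) The cross-section at depth $H$ below $w$ has volume $cH^{d-1}$. If it is
 hit uniformly, then by Lemma~\ref{lem:occupation} the occupation density up to
 its hitting time tends to $2H^{2-d}/c$ at~$w$. This is strictly decreasing
 in~$H$. But stopping later cannot decrease the occupation density.
\end{proof}

\subsection{Intertwining relations in vases}

We now turn the picture upside down and remove the base. Let $X$ be a locally
bi-Lipschitz homeomorphism of $\R^m$ that fixes $0$ and is smooth elsewhere.
Let $Y$ be a locally Lipschitz bijection of $[0,\infty)$ that is smooth on
$(0,\infty)$, with $Y'>0$ there. We call
\[
 V:=\{(X(\xi),y):y>Y(|\xi|)\}
\]
a \emph{vase}, borrowing the term from~\cite{Dub}. Reflection fields in $V$ are
taken to be smooth on $\partial V\setminus\{0\}$. Let $V_y$ be the
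cross-section at height~$y$, let $\Lambda(y,\cdot)$ be the uniform law on it,
and put $\Lambda(0,\cdot):=\delta_0$.

\begin{theorem}\label{the:vase}
 Let $d\geq3$. Some RBM started from $0$ first hits every $V_y$ uniformly if and
 only if $|V_y|=c_0y$ for a constant~$c_0$.

 In that case the field can be chosen such that the RBM is unique in law and its
 semigroup satisfies $\Lambda P_t=P'_t\Lambda$, where $(P'_t)$ is the semigroup
 of the 3-dimensional Bessel process. Started from~$0$, its height is this Bessel
 process. Given the heights up to time $t$, the point $Z_t$ is uniform on its
 cross-section.
\end{theorem}

\begin{proof}
 Put $H:=Y(1)$. The map
 \[
  \Phi(\xi,s)=\Big(X(\xi),\ Y(|\xi|)+s\,\frac{H-Y(|\xi|)}{1-|\xi|}\Big)
 \]
 shows that $V\cap\{y<H\}$ is an inverted cap. Rescaling $\xi$ gives the same at
 every other height.

 Suppose that all cross-sections are hit uniformly. Let $f(y)$ be smooth, equal
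 to $0$ near $0$ and to $1$ for $y\geq y_0$. For $M>y_0$,
 formula~(\ref{equ:ito}) in $V\cap\{y<M\}$ reads
 \[
  |V_M|=\int_V(M-y)f''+\int_{\partial V}(M-y)\,v_yf' .
 \]
 The right side is affine in~$M$. Since $y_0>0$ is arbitrary and $|V_M|\to0$ as
 $M\to0$, the volume is linear.

 Conversely, assume that $|V_y|=c_0y$. We have
 $n_y\,\dif\sigma=q_0\,\dif\xi$ with $q_0:=|\det\mathrm DX|$, and
 $\int_{|\xi|=r}q_0=c_0Y'(r)$. So the outward radial field of size
 $q_0/Y'(|\xi|)$ is $O(|\xi|^{1-m})$ near~$0$, and has flux $c_0$ through every
 sphere. Its divergence therefore has mean zero on each sphere. The spheres are
 connected, since $m\geq2$. Solving Poisson's equation on them, we can add a
 tangential field to obtain a smooth divergence-free field $\kappa$ on
 $\R^m\setminus\{0\}$.

 With $h:=(H-y)/(c_0H)$, the field $j=h\kappa$ is a flux for the cap
 $V\cap\{y<H\}$. Make it mixing as in Section~\ref{ssec:swirls}. Since $h$ is
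 radial on the roof, this amounts to adding swirls to~$\kappa$. The resulting
 field $v=n+(\mathrm D\phi)\kappa/\Jac\phi$ satisfies
 \begin{equation}\label{equ:vase}
  \Div_{\partial V}(v-n)=0\quad\text{and}\quad(v-n)_y=n_y
  \qquad\text{on }\partial V\setminus\{0\}.
 \end{equation}

 Run~(\ref{equ:sde}) from $z\neq0$ up to the limit $\zeta$ of the exit times
 from compact subsets of $\close V\setminus\{0\}$. For bounded smooth $g$ put
 $u(z):=\Exp_z\int_0^\zeta e^{-\lambda t}g(Z_t)\dif t$. If $\chi(y)$ is smooth
 with compact support in $(0,\infty)$, then Green's formula, (F2)
 and~(\ref{equ:vase}) give
 \[
  \int_V(u\chi''-\chi\Delta u)
  =\int_{\partial V}(\chi\,\partial_nu-u\chi'n_y)
  =-\int_{\partial V}\Div_{\partial V}\big(u\chi\,(v-n)\big)=0 .
 \]
 Hence $U(y):=y\,\Lambda u(y)$ solves $\lambda U-\frac12U''=y\,\Lambda g$, and
 $|U|\leq Cy$. This problem has only one solution, which is $y$ times the Bessel
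 resolvent of $\Lambda g$. For $g=1$ we find that $\lambda u\leq1$ has mean $1$
 on every cross-section. So $\lambda u=1$ by continuity, and $\zeta=\infty$.

 By Proposition~\ref{pro:exit} and (F1), the RBM started from $0$ exists, is
 unique, and is Markov. Its resolvent at $0$ is the limit of $u$, which exists
 because the flux is mixing. Inverting the Laplace transform gives
 $\Lambda P_t=P'_t\Lambda$ on all of $[0,\infty)$. The last two assertions of
 the theorem are the conclusions that Rogers and Pitman~\cite[Theorem~2]{RP} draw
 from this identity. They extend to the hitting times of the height by
 discretization from above, because $\Lambda g$ is continuous for
 continuous~$g$. So every $V_y$ is hit uniformly.
\end{proof}

The proof of necessity also works for $d=2$. It disagrees with Proposition~3
in the arXiv version of~\cite{Dub}, which asserts an intertwining for all
symmetric planar vases. One can check directly that this assertion fails. In
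the vase $|x|<y^\beta$ it would give $Z_t$ a density proportional to
$t^{-\beta-1/2}y^\beta e^{-y^2/2t}$, and for $\beta>0$ this solves the heat
equation only if $\beta=1$. The results of~\cite{Dub} on wedges are not
affected.

\section{Other exit distributions}\label{sec:laws}

We close by showing that the second part of Theorem~\ref{the:main} produces all
possible exit distributions, up to an arbitrarily small error. Let $D$ be a
convex polytope. Denote by $\mathcal H$ the set of probability measures on $B$
with a density $\partial_yh$, where $h$ is positive and harmonic in $D$ and
vanishes continuously on~$B$.

\begin{corollary}
 If an RBM started from $w$ reaches $B$ almost surely, then its exit distribution
 belongs to~$\mathcal H$. The exit distributions of those RBMs that are unique
 in law are dense in $\mathcal H$ in total variation.
\end{corollary}

\begin{proof}
 The first claim is contained in Lemma~\ref{lem:occupation}. For the second,
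 take $h$ as in the definition of $\mathcal H$ and put the origin in~$B$. For
 $\lambda\in(0,1)$, the set $\lambda\close D$ is a compact subset of $D\cup B$.
 By odd reflection and Hopf's lemma, $z\mapsto h(\lambda z)$ is harmonic near
 $\close D$ and at least $cy$ on~$D$. So Theorem~\ref{the:main} realizes the
 density proportional to $(\partial_yh)(\lambda x,0)$. Dilations act
 continuously on $L^1(\R^m)$, so these densities converge to $\partial_yh$ in
 $L^1(B)$ as $\lambda\uparrow1$.
\end{proof}

\end{document}
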